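\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\large\bf Regular Charged Black Holes of Arbitrary Mass and Charge\\ in a Teleparallel Theory of Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
We construct a four-dimensional teleparallel theory whose charged black holes are regular without any relation among their integration constants. The Lagrangian is analytic at zero torsion and reduces to M\o ller's for weak fields, and the field equations are of second order for every tetrad. The source may be the minimally coupled Maxwell field or a nonlinear one. All stationary, $O(3)$-symmetric, asymptotically flat black holes are obtained in closed form. They carry a mass $m$, a charge $q$ and a third constant $b\geq0$. For every $m$ and $q$ and every $b>0$, the metric and the tetrad are both smooth at the horizons and at the centre. The boundary value $b=0$ gives the solution of general relativity in a null frame, and we show that no analytic higher-order torsion terms can remove it. M\o ller's superpotential assigns the energy $m+b$ to these solutions, while the Hamiltonian surface term gives $m$.

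\section{Introduction}

Mass and charge are the two conserved quantities that label a non-rotating black hole. They change independently when the hole absorbs matter, so a mechanism that removes the central singularity ought to work for all their values. In a teleparallel theory the gravitational field is the tetrad, and such a mechanism must regularize the tetrad and its torsion as well as the metric.

Nashed \cite{N} obtained charged solutions with a regular metric in M\o ller's tetrad theory \cite{Mo,HS} coupled to nonlinear electrodynamics (NLE). His tetrads contain an arbitrary function, and all of them give the metric of Ay\'on-Beato and Garc\'{\i}a \cite{ABG}. They share the limitations of that metric. Once the NLE is fixed, regularity allows only one mass for each charge \cite{BJS}. Moreover, a regular electric centre is incompatible with a single-valued Lagrangian having the Maxwell limit \cite{Br}. Later work in $f(T)$ gravity has produced regular metrics with a reconstructed NLE \cite{JRH} and a regular neutral interior \cite{BF}. The horizon is a separate difficulty, since the torsion of static frames diverges there \cite{DIS,CLL}. The frames that avoid this for the Schwarzschild metric have recently been determined \cite{LCH}.

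The strongest results so far have come from outside teleparallel gravity. Infinite towers of quasi-topological curvature terms give regular black holes of any mass in five or more dimensions \cite{BCH,BHMV}. Their four-dimensional counterparts \cite{CCZ,BCHM,BC} obey a Birkhoff theorem and can accommodate a Maxwell field \cite{Co,CCV}. However, their Lagrangians are not analytic in the curvature, and their equations are of second order only on special backgrounds. Non-minimal electromagnetic couplings remove the singularity when the charge is not zero \cite{CM}. Other regular families rely on additional fields \cite{BCCH,Ba,BGM,EF}. The closest to ours is the second-order vector-tensor theory of Eichhorn and Fernandes \cite{EF}. Its neutral black holes carry two extra constants, and are regular for any mass when one relation between these constants is imposed.

The aim of this paper is to give a four-dimensional theory with the following properties.
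\begin{itemize}
\item[(i)] The tetrad is the only gravitational field, the Lagrangian is analytic about flat space, and the field equations are always of second order.
\item[(ii)] The electromagnetic field is minimally coupled and may be that of Maxwell.
\item[(iii)] The tetrad is regular for every mass and charge, on an open and dense subset of the stationary spherical black holes.
\end{itemize}
We know of no earlier theory that combines these properties. Two known ideas enter the construction. One is the resummation of a tower of invariants into a function with a singular point, as in \cite{BCH}. The other is the use of frames with vanishing torsion scalar in $f(T)$ gravity \cite{FF}. The new ingredient is a tower of polynomial torsion invariants for which the spherical equations can be integrated in four dimensions.

The theory is defined in \S 2. In \S 3 we reduce the field equations, recover the solutions of \cite{N} as a special case, find the general black hole and prove its regularity. The energy is computed from the superpotential in \S 4 and from the Hamiltonian in \S 5. The results and their limitations are collected in \S 6.

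\section{The tetrad theory of gravitation}

Let $e^i=e^i{}_\mu dx^\mu$ be the tetrad, $e$ its determinant, and $g=\eta_{ij}e^ie^j$ the metric, with $\eta={\rm diag}(-1,1,1,1)$.\footnote{We use geometrized Gaussian units. The indices $i,j,\dots$ run from 0 to 3 and the index $a$ from 1 to 3. A prime denotes $d/dr$.} The torsion, its vector part and its trace-free part are
\begin{equation}
de^i=\tfrac12T^i{}_{jk}\,e^j\wedge e^k,\qquad
V_k=\tfrac13T^j{}_{kj},\qquad
t^i{}_{jk}=T^i{}_{jk}-V_j\delta^i_k+V_k\delta^i_j .
\end{equation}
From them we form two $4\times4$ matrices,
\begin{equation}\label{KS}
\K^i{}_j=\tfrac12T^{ikl}T_{jkl},\qquad
\Sm^i{}_j=t^{kln}t_{kln}\,\delta^i_j-\tfrac12t^{ikl}t_{jkl}-2t^{kli}t_{klj}.
\end{equation}
Let $\ell$ be a length. Let $\Phi(\zeta)$ be holomorphic on $\Omega=\mathbb C\setminus(-\infty,-\ell^{-2}]$ and real on the real axis, with $\Phi(0)=0$, and write $\dot\Phi=d\Phi/d\zeta$. We define the torsion scalar
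\begin{equation}\label{L}
L=\tr\Phi(\K)-\tfrac12\tr\big[\Sm\,\dot\Phi(\K)\big]
-\frac{3\tr\K^2-(\tr\K)^2}{2}\oint\frac{d\zeta}{2\pi i}\,\frac{\zeta\,\Phi(\zeta)}{\det(\zeta-\K)},
\end{equation}
where the contour lies in $\Omega$ and surrounds the eigenvalues of $\K$. This is a real-analytic, Lorentz-invariant function on the open set $\mathcal D$ of torsion tensors for which these eigenvalues lie in $\Omega$. The set $\mathcal D$ contains $T=0$. For $\Phi=\zeta^n$ the scalar $L$ is a homogeneous polynomial of degree $2n$ in the torsion, so a general $\Phi$ sums a tower of such polynomials.

We use two choices of $\Phi$:
\begin{equation}\label{models}
\text{model I:}\quad \Phi=\ell^{-2}\ln(1+\ell^2\zeta),\qquad\qquad
\text{model II:}\quad \Phi=\frac{\zeta}{1+\ell^2\zeta}.
\end{equation}
In model II the integral is minus the residue at $\zeta=-\ell^{-2}$, and $L$ is a rational function of the torsion:
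\begin{equation}
L=\tr\big[\K(1+\ell^2\K)^{-1}\big]-\tfrac12\tr\big[\Sm(1+\ell^2\K)^{-2}\big]
+\frac{\ell^2\,[3\tr\K^2-(\tr\K)^2]}{2\det(1+\ell^2\K)} .
\end{equation}

The gravitational Lagrangian is
\begin{equation}\label{LG}
\mathcal L_G=\frac{e}{8\pi}\Big[F(L)+\lambda\,T_{[ijk]}T^{[ijk]}\Big],\qquad F(L)=L+\alpha L^2 ,
\end{equation}
with fixed constants $\ell>0$, $\alpha\neq0$ and $\lambda$. It is invariant under diffeomorphisms and global Lorentz transformations. It contains only first derivatives of the tetrad, so its field equations are of second order.

To find the weak-field limit, put $\Phi=\zeta$. Since $\tr\Sm=\frac32t_{ijk}t^{ijk}$ and $t_{ijk}t^{ijk}=T_{ijk}T^{ijk}-6V_kV^k$, we get
\begin{equation}
L=-\tfrac14T_{ijk}T^{ijk}+\tfrac92V_kV^k=-\tfrac12\mathbb T-\tfrac38T_{[ijk]}T^{[ijk]} .
\end{equation}
Here $\mathbb T=\frac14T_{ijk}T^{ijk}+\frac12T_{ijk}T^{jik}-9V_kV^k$ is the usual torsion scalar, which equals minus the Ricci scalar up to a divergence. The quadratic part of (\ref{LG}) is therefore M\o ller's one-parameter Lagrangian. For $\lambda=3/8$ it is the teleparallel equivalent of general relativity.

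The electromagnetic field couples only to the metric. If $\Theta^{\mu\nu}$ is its energy-momentum tensor, the sixteen gravitational equations are
\begin{equation}\label{FE}
\frac{\delta\mathcal L_G}{\delta e^i{}_\mu}+e\,\Theta^{\mu\nu}e_{i\nu}=0 .
\end{equation}
In spherical symmetry, with areal radius $r$, the electromagnetic equations say that the radial displacement is $q/r^2$. On the time-radial plane $\Theta^\mu{}_\nu$ is then $-\rho(r)$ times the identity, where $\rho$ is fixed by $q$ and by the choice of electrodynamics. For the Maxwell, Born--Infeld and Ay\'on-Beato--Garc\'{\i}a theories, $8\pi\rho$ equals
\begin{equation}\label{rho}
\frac{q^2}{r^4},\qquad
2\beta^2\Big(\sqrt{1+\frac{q^2}{\beta^2r^4}}-1\Big),\qquad
\frac{q^2}{r^4}\,{\rm sech}^2\frac{\gamma\sqrt{|q|}}{r},
\end{equation}
respectively, where $\beta$ and $\gamma$ are couplings.

We allow any source for which $\rho$ is real-analytic on $r>0$ and is $O(r^{-4})$ at infinity, and for which $\rho$ and each of its derivatives are bounded by a power of $1/r$ as $r\to0$. This includes the three cases (\ref{rho}) and the vacuum. For a constant $m$ we put
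\begin{equation}\label{M}
M(r)=m-4\pi\int_r^\infty\rho(s)\,s^2ds ,
\end{equation}
so that $M=m-q^2/2r$ for the Maxwell field.

\section{Spherically symmetric solutions}

The general tetrad invariant under $O(3)$, acting on the coordinates and on the frame index together, is \cite{Ro}
\begin{equation}\label{tet}
e^0=\theta^0,\qquad e^a=n^a\theta^1+r\,dn^a .
\end{equation}
Here $n^a$ is the unit radial vector and $\theta^A$ $(A=0,1)$ are one-forms on the time-radial plane. We complete them to an orthonormal coframe by angular forms $\theta^I$ $(I=2,3)$. Define one-forms $W$ and $Y$ on the plane by
\begin{equation}
d\theta^A=W\wedge\theta^A,\qquad Y=\frac{dr-\theta^1}{r}.
\end{equation}
Then $de^a=n^aW\wedge\theta^1+Y\wedge r\,dn^a$. Referred to the coframe $\theta$, the torsion is therefore
\begin{equation}\label{tors}
T^A=W\wedge\theta^A,\qquad T^I=Y\wedge\theta^I .
\end{equation}
Its totally antisymmetric part vanishes, so the term with $\lambda$ contributes neither to the action nor to its first variation. We write
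\begin{equation}
X=Y\cdot Y=-Y_0^2+Y_1^2,\qquad w=W\cdot W,\qquad \Delta=W-Y .
\end{equation}

\head{The torsion scalar:}

For a tensor of the form (\ref{tors}), the two quadratic contractions are block diagonal:
\begin{align}
\tfrac12T_{ikl}T_j{}^{kl}&=(w\,\eta_{AB}-W_AW_B)\oplus X\delta_{IJ},\label{c1}\\
T_{kli}T^{kl}{}_j&=(w\,\eta_{AB}+2Y_AY_B)\oplus X\delta_{IJ}.\label{c2}
\end{align}
By (\ref{c1}) the eigenvalues of $\K$ are $0,w,X,X$. Hence
\begin{equation}
\det(\zeta-\K)=\zeta(\zeta-w)(\zeta-X)^2,\qquad 3\tr\K^2-(\tr\K)^2=2(w-X)^2 ,
\end{equation}
and the torsion lies in $\mathcal D$ exactly when $X>-\ell^{-2}$ and $w>-\ell^{-2}$.

Since $V=(W+2Y)/3$, the tensor $t$ has the form (\ref{tors}) with $(W,Y)$ replaced by $(2\Delta/3,-\Delta/3)$. Applying (\ref{c1}) and (\ref{c2}) to it gives $t_{ijk}t^{ijk}=\frac43\Delta^2$ and
\[
\tfrac12t_{ikl}t_j{}^{kl}+2t_{kli}t^{kl}{}_j=\tfrac43\Delta^2\eta_{AB}\oplus\tfrac13\Delta^2\delta_{IJ},
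\]
so that $\Sm=0\oplus\Delta^2\delta_{IJ}$. We also have the identity
\[
\frac{(w-X)^2}{(\zeta-w)(\zeta-X)^2}=\frac1{\zeta-w}-\frac1{\zeta-X}-\frac{w-X}{(\zeta-X)^2}.
\]
The three terms of (\ref{L}) are thus
\[
L=\big[\Phi(w)+2\Phi(X)\big]-\Delta^2\dot\Phi(X)-\big[\Phi(w)-\Phi(X)-(w-X)\dot\Phi(X)\big].
\]
Using $w-X-\Delta^2=2Y\cdot\Delta$, we arrive at
\begin{equation}\label{Lred}
L=3\Phi(X)+2\dot\Phi(X)\,Y\cdot(W-Y).
\end{equation}
This is linear in $W$ for every $\Phi$, which is the purpose of the combination (\ref{L}).

\head{The field equations:}

From now on the tetrad is stationary, and $r$ is used as a coordinate. Every such tetrad can be written
\begin{equation}\label{stat}
\theta^0=Nu\,dt+p_0\,dr,\qquad \theta^1=-Nv\,dt+p_1\,dr,\qquad up_1+vp_0=1 ,
\end{equation}
with coefficients depending on $r$. We orient $t$ so that $N>0$. For given $N,u,v$, the freedom in $(p_0,p_1)$ is the coordinate change $t\to t+k(r)$. We have $\theta^0\wedge\theta^1=N\,dt\wedge dr$ and $dr=v\theta^0+u\theta^1$, and therefore
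\begin{equation}\label{YW}
(Y_0,Y_1)=\Big(\frac vr,\frac{u-1}{r}\Big),\qquad
(W_0,W_1)=\Big(\frac{(Nv)'}{N},\frac{(Nu)'}{N}\Big).
\end{equation}
The metric has $g_{tt}=-N^2f$ and $g^{rr}=f$, where
\begin{equation}\label{fdef}
f=u^2-v^2=1+2rY_1+r^2X .
\end{equation}

From (\ref{YW}) we find $Y\cdot(W-Y)=\frac12rX'+(rX+Y_1)N'/N$. It is then natural to introduce
\begin{equation}\label{QP}
Q=r^3\Phi(X),\qquad P=2r^2\dot\Phi(X)\,(rX+Y_1),
\end{equation}
in terms of which (\ref{Lred}) and (\ref{fdef}) read
\begin{equation}\label{LQP}
r^2L=Q'+P\,\frac{N'}{N},\qquad f=1-r^2X+\frac{P}{r\dot\Phi(X)} .
\end{equation}
Integration over the angles gives the reduced Lagrangian $\mathcal L_{\rm red}=\frac12Nr^2F(L)$. The source adds $-4\pi\rho r^2\delta N$ to its variation. With $\chi=1+2\alpha L$, twice the total variation is, up to a total derivative,
\begin{equation}\label{var}
\chi N'\,\delta P-(\chi N)'\,\delta Q
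+\Big[r^2F-\chi P\frac{N'}{N}-(\chi P)'-8\pi\rho r^2\Big]\delta N .
\end{equation}

No equation is lost in this reduction (compare \cite{Pa}). On the tetrad (\ref{tet}), the left side of (\ref{FE}) is an $O(3)$-invariant tensor. It therefore consists of a $2\times2$ time-radial block and a multiple of $\delta_{IJ}$. The block is obtained by varying the four components of $\theta^A$. It does not depend on $t$, so it vanishes exactly when (\ref{var}) vanishes for all $\delta N,\delta u,\delta v$. The multiple of $\delta_{IJ}$ is obtained by varying the areal radius. Since $dr\neq0$, such a variation is a diffeomorphism combined with variations of $\theta^A$ and of the electromagnetic potential, and it gives nothing new.

It follows that all sixteen equations hold if
\begin{equation}\label{eqs}
\chi N'=0,\qquad(\chi N)'=0,\qquad(\chi P)'=r^2\,[F(L)-8\pi\rho].
\end{equation}
Since $\dot\Phi>0$, the map $(u,v)\mapsto(Q,P)$ is a local diffeomorphism wherever $v\neq0$. At such points the equations (\ref{eqs}) are also necessary.

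\head{Special solutions:}

Consider first M\o ller's theory, $\Phi=\zeta$ and $\alpha=0$. Equations (\ref{eqs}) are solved by
\begin{equation}\label{moller}
N=1,\qquad P=Q-2M,\qquad f=1-\frac{2M}{r},
\end{equation}
and $Q$ remains arbitrary. For the third source in (\ref{rho}) this is the family of \cite{N}, whose arbitrary function $\mathcal B$ is given by $u=1-r\mathcal B'$. A regular centre requires $M(0)=0$, that is $m=|q|^{3/2}/2\gamma$, and then $M=m[1-\tanh(q^2/2mr)]$.

A second solution exists for all $\ell$ and $\alpha$:
\begin{equation}\label{null}
N=1,\qquad Y_1=-\frac{M}{r^2},\qquad Y_0=\pm Y_1,\qquad f=1-\frac{2M}{r}.
\end{equation}
Indeed $X=Q=L=0$ and $P=-2M$ here. We call it the null solution. For the Maxwell source it is the Reissner--Nordstr\"om metric in a Kerr--Schild frame. Frames of this kind are known to survive in $f(T)$ and determinantal theories \cite{BFG,FV}, and the phenomenon is general:

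\medskip\noindent
{\bf Proposition 1.} {\it The null solution solves every theory obtained from M\o ller's by adding a term $e\,\mathcal R(T)$, where $\mathcal R$ is Lorentz invariant, analytic at $T=0$, and of higher than second order.}

\medskip\noindent
{\it Proof.} In (\ref{null}) the forms $Y$ and $W$ point along the same null direction. A boost of the time-radial plane therefore multiplies the torsion (\ref{tors}) by a factor $e^\kappa$. In particular, a boost brings it into the region where $\mathcal R$ is the sum of its homogeneous parts $\mathcal R_n$. There are no invariants of odd degree, so $n\geq4$.

The gradient $\partial\mathcal R_n/\partial T$ is covariant and of degree $n-1$. At our torsion it is therefore multiplied by $e^{(n-1)\kappa}$ under the boost. A rank-three tensor antisymmetric in two indices has boost weights between $-2$ and $2$ only, so the gradient is zero. By Euler's identity $\mathcal R_n$ is zero too. Hence the added term has vanishing first variation, and (\ref{null}) is a case of (\ref{moller}). $\Box$

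\medskip
No theory of this class can thus have only regular black holes. The most one can ask is that the null solution be the sole exception, and we now show that this is so for (\ref{LG}).

\head{The general solution:}

By an {\it asymptotically flat solution} we mean a smooth real tetrad (\ref{tet}), (\ref{stat}) on some interval $r>r_0\geq0$ which solves (\ref{FE}), whose torsion lies in $\mathcal D$, and for which $T^i{}_{jk}\to0$ as $r\to\infty$. We call it a {\it black hole} if $f$ vanishes somewhere in the interval. Nothing is assumed about the centre.

\medskip\noindent
{\bf Theorem 2.} {\it In either model, every black hole is given, up to $t\to{\rm const}\cdot t+k(r)$ and $e^0\to-e^0$, by $N=1$ and
\begin{equation}\label{sol}
\Phi(X)=-\frac{2b}{r^3},\qquad
Y_1=-rX-\frac{(M+b)\,G}{r^2},\qquad Y_0^2=Y_1^2-X ,
\end{equation}
\begin{equation}\label{fsol}
f=1-r^2X-\frac{2(M+b)\,G}{r},\qquad G\equiv\frac1{\dot\Phi(X)},
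\end{equation}
with constants $m\in\mathbb R$ and $b\geq0$. The same holds for every asymptotically flat solution in which $v$ is not identically zero. The case $b=0$ is the null solution.}

\medskip\noindent
{\it Proof.} By (\ref{stat}), $u$ and $v$ cannot vanish together. At a zero of $f$ we have $u^2=v^2$, so $v\neq0$ there. It is therefore enough to treat a solution with $v\neq0$ on some interval.

On that interval (\ref{eqs}) holds, so $\chi N$ is constant. If the constant were zero, we would have $L=-1/2\alpha$, and the last equation would give $8\pi\rho=-1/4\alpha$ on the interval. This is impossible for an analytic $\rho$ that tends to zero. Hence $\chi\neq0$, and both $N$ and $\chi$ are constant. Since $\alpha\neq0$, $L$ is a constant $L_0$, and
\begin{equation}\label{loc}
N'=0,\qquad Q'=L_0r^2,\qquad (1+2\alpha L_0)\,P'=r^2[F(L_0)-8\pi\rho].
\end{equation}

We claim that (\ref{loc}) holds for all $r>r_0$. Take the largest interval, containing the first one, on which it holds, and suppose that it has a finite endpoint $r_1>r_0$. On this interval $Q$ and $P$ agree with functions analytic for all $r>0$. By (\ref{QP}), $v^2=r^2(Y_1^2-X)$ then agrees with a function that is analytic on a neighbourhood of the interval and of $r_1$, and is not identically zero. So the smooth function $v$ vanishes at most to finite order at $r_1$, and it is nonzero just beyond $r_1$. The previous paragraph applies there, with the same $L_0$ by continuity. This contradicts maximality and proves the claim.

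Since the torsion tends to zero, $L_0=0$. We rescale $t$ to make $N=1$ and name the two integration constants by
\begin{equation}\label{QPsol}
Q=-2b,\qquad P=-2(M+b).
\end{equation}
Equations (\ref{QP}) and (\ref{LQP}) now give (\ref{sol}) and (\ref{fsol}). At large $r$ we have $X=-2b/r^3+O(r^{-6})$ and $Y_1=O(r^{-2})$, so $Y_0^2=2b/r^3+O(r^{-4})$. A real tetrad therefore needs $b\geq0$. If $b=0$, then $X=0$, $G=1$ and $Y_0^2=Y_1^2$. As $Y_1$ is analytic and $Y_0$ is smooth, $Y_0=\pm Y_1$ with a fixed sign, which is (\ref{null}). $\Box$

\medskip
The term $\alpha L^2$ has thus reduced the arbitrary function $Q$ of M\o ller's theory to the constant $b$. Explicitly, model I gives
\begin{equation}\label{fI}
G=e^{-2b\ell^2/r^3},\qquad X=-\frac{1-G}{\ell^2},\qquad
f=1+\frac{r^2}{\ell^2}(1-G)-\frac{2(M+b)}{r}\,G .
\end{equation}
Model II gives $X=-2b/(r^3+2b\ell^2)$ and $G=r^6/(r^3+2b\ell^2)^2$. With the Maxwell source its metric function is
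\begin{equation}\label{fII}
f=1-\frac{r^2\,(2mr^3-q^2r^2-4b^2\ell^2)}{(r^3+2b\ell^2)^2}.
\end{equation}
In both models $f=1-2M/r+O(r^{-4})$ at large $r$, so $m$ is the gravitational mass.

\head{Regularity:}

\noindent
{\bf Theorem 3.} {\it Let $m$ and $q$ be arbitrary and let $b>0$. In either model, (\ref{sol}) defines an asymptotically flat solution on all of $r>0$. In model I, for any allowed source, the tetrad extends to a $C^\infty$ tetrad on $\mathbb R^4$ with $e=1$. In model II with the Maxwell source it extends to a $C^3$ tetrad. In both cases the torsion and the Riemann curvature are finite everywhere, including the horizons and the centre.}

\medskip\noindent
{\it Proof.} In both models $\Phi$ maps $(-\ell^{-2},0)$ increasingly onto $(-\infty,0)$. Hence $X(r)$ is defined and $-\ell^{-2}<X<0$ for all $r>0$. It follows that $Y_0=-\sqrt{Y_1^2-X}$ is real, smooth and nonzero, whatever the values of $m$ and $q$.

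Next we check that the torsion stays in $\mathcal D$. Write $(Y_0,Y_1)=y\,(-\cosh\psi,\sinh\psi)$ with $y=\sqrt{-X}$. For $N=1$ we have $W_A=(rY_A)'$, and so
\[
w=-[(ry)']^2+(ry\psi')^2\geq-[(ry)']^2 .
\]
Differentiating $r^3\Phi(X)=-2b$ gives
\[
(ry)'=y\Big(1-\frac32\,\frac{\Phi(X)}{X\dot\Phi(X)}\Big).
\]
Since $\dot\Phi$ is positive and decreasing, $0<\Phi/(X\dot\Phi)\leq1$ for $X<0$. Thus $|(ry)'|\leq y$ and $w\geq X>-\ell^{-2}$, as required. By (\ref{QPsol}) we have $L=0$, $\chi=1$ and $P'=-8\pi\rho r^2$, so (\ref{eqs}) holds. The explicit formulas show that $Y_A$ and $W_A$ tend to zero at infinity.

It remains to examine the centre. Put
\begin{equation}
\sigma=\frac{Y_1}{r}=-X-\frac{(M+b)G}{r^3},\qquad u=1+r^2\sigma,\qquad Y_0=-\sqrt{r^2\sigma^2-X},
\end{equation}
and let $D=u^2+v^2=u^2+r^2Y_0^2$. We fix the time coordinate by $(p_0,p_1)=(v,u)/D$. In the coordinates $t$ and $x^a=rn^a$, the tetrad (\ref{tet}) becomes
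\begin{equation}\label{cart}
e^0=u\,dt+\frac{Y_0}{D}\,\mathbf x\cdot d\mathbf x,\qquad
e^a=dx^a-Y_0\,x^adt-\frac{u\sigma+Y_0^2}{D}\,x^a\,\mathbf x\cdot d\mathbf x .
\end{equation}
Its determinant is $N=1$. We have $D>0$ for $r>0$ because $Y_0\neq0$, so (\ref{cart}) is smooth there, in particular at any horizon. Near $r=0$ the functions $u$, $Y_0$ and $1/D$ depend analytically on $r^2$, $X$ and $\sigma$, since $X\to-\ell^{-2}<0$.

In model I the factor $G$ and all its derivatives vanish at $r=0$ faster than any power, while $M$ and its derivatives grow at most like powers. Hence $X+\ell^{-2}$ and $\sigma-\ell^{-2}$ vanish to infinite order. They are therefore $C^\infty$ functions on $\mathbb R^3$, and so are the components of (\ref{cart}).

In model II with the Maxwell source,
\[
\sigma=\frac{2b}{r^3+2b\ell^2}-\frac{(m+b)r^3-\frac12q^2r^2}{(r^3+2b\ell^2)^2}.
\]
Both $X$ and $\sigma$ are analytic in $r$ at $r=0$ and have no linear term. The least smooth terms in (\ref{cart}) are then of the form $r^3x^a$, which is $C^3$. $\Box$

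\medskip
Near the centre $f=1+r^2/\ell^2+o(r^2)$. The core is thus anti-de Sitter space of radius $\ell$, independently of $m$, $q$ and $b$.

The metric can be put in a familiar form. Since $v<0$, a zero of $u-v$ would have $u<0$ and $f=0$. But (\ref{fdef}) gives $2u=1+f-r^2X$, which is positive when $f=0$. So $u-v$ never vanishes, and we may define a coordinate $\tau$ by $\theta^0+\theta^1=(u-v)\,d\tau$. Then $(u-v)(\theta^1-\theta^0)=2dr-f\,d\tau$, and
\begin{equation}\label{EF}
ds^2=-f\,d\tau^2+2\,d\tau\,dr+r^2d\Omega^2
\end{equation}
on the whole of $r>0$.

Finally, we check that horizons do occur. In both models $-X\leq2b/r^3$ and $G\geq1-4b\ell^2/r^3$. For the Maxwell source with $m>|q|$, (\ref{fsol}) then gives
\begin{equation}
f(m)\leq-1+\frac{q^2}{m^2}+\frac{8b\ell^2(m+b)}{m^4}.
\end{equation}
Since $f\to1$ at the centre and at infinity, there are at least two horizons whenever
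\begin{equation}\label{hor}
m^2(m^2-q^2)>8b\ell^2(m+b).
\end{equation}
Every pair with $m>|q|$ is therefore carried by regular black holes, for an interval of values of $b$.

\section{Energy associated with the solutions}

The superpotential of M\o ller's type for the Lagrangian (\ref{LG}), and the energy it assigns to a sphere, are
\begin{equation}
\mathcal U_\mu{}^{\nu\kappa}=e^i{}_\mu\frac{\partial\mathcal L_G}{\partial(\partial_\nu e^i{}_\kappa)},\qquad
E_M(r)=\oint\mathcal U_t{}^{tr}\,d\vartheta\,d\varphi .
\end{equation}
Let $a_0=Nu$ and $a_1=-Nv$ be the time components of $\theta^0$ and $\theta^1$, and let $\Pi^A=\partial\mathcal L_{\rm red}/\partial a_A'$. From (\ref{Lred}) and (\ref{YW}),
\begin{equation}\label{mom}
\Pi^0=\chi r^2\dot\Phi\,Y_1,\qquad \Pi^1=\chi r^2\dot\Phi\,Y_0 .
\end{equation}
The superpotential is antisymmetric in its upper indices, so
\begin{equation}\label{EM}
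E_M=-a_A\Pi^A=-\chi Nr^2\dot\Phi\,(uY_1-vY_0)=-\tfrac12\chi NP .
\end{equation}

For the family (\ref{moller}) this is $E_M=M-Q/2$. Putting $Y_1=-\mathcal B'$ in (\ref{fdef}) gives $Q=-2M+2r^2\mathcal B'$, and hence $E_M=2M-r^2\mathcal B'$, in agreement with \cite{N}. For the solutions of Theorem 2 we find
\begin{equation}
E_M(r)=M(r)+b .
\end{equation}
This does not tend to the gravitational mass. The reason is that $v\simeq-\sqrt{2b/r}$, so the tetrad approaches its limit only as $r^{-1/2}$. Such a fall-off is known to spoil the superpotential formula \cite{SNH}.

\section{Hamiltonian expression for the gravitational energy}

In \cite{N} the arbitrary function is removed by subtracting the superpotential of a flat reference tetrad. That procedure leaves $2M(r)$, whose limit is twice the mass. We use instead the surface term of the Hamiltonian \cite{RT,IW}.

For a time-dependent symmetric tetrad, derivatives of $\theta^A$ enter the Lagrangian only through $\partial_tp_A-a_A'$. The momentum conjugate to $p_A$ is therefore $-\Pi^A$. After an integration by parts, the only term of the gravitational Hamiltonian density with a radial derivative is $a_A\Pi^{A\prime}$. Its variation leaves $a_A\delta\Pi^A$ on the bounding sphere. The energy $E$ is the surface term whose variation cancels this:
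\begin{equation}\label{dE}
\delta E=-a_A\,\delta\Pi^A=\delta E_M+\Pi^A\delta a_A .
\end{equation}
The electromagnetic field contributes the product of its potential and $\delta q$, which disappears at infinity when the potential is chosen to vanish there.

All the solutions found above have $N=\chi=1$. For variations among them, (\ref{mom}) gives
\[
\Pi^A\delta a_A=r^2\dot\Phi\,(Y_1\delta u-Y_0\delta v)=\tfrac12r^3\dot\Phi\,\delta X=\tfrac12\delta Q .
\]
Thus (\ref{dE}) is integrable. Requiring $E=0$ for the Minkowski tetrad, we obtain
\begin{equation}\label{E}
E(r)=\tfrac12(Q-P)=M(r),\qquad \lim_{r\to\infty}E(r)=m .
\end{equation}
The result does not depend on $b$. It holds also for the family (\ref{moller}), for any choice of the arbitrary function. For the solutions of \cite{N} it gives $E=m[1-\tanh(q^2/2mr)]$.

\section{Main results and discussion}

We have extended M\o ller's theory by the analytic torsion terms (\ref{L}), (\ref{LG}), keeping the field equations of second order. The results are as follows.

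\begin{itemize}
\item[(1)] The stationary, $O(3)$-symmetric, asymptotically flat black holes all belong to the explicit family (\ref{sol}), (\ref{fsol}). Their parameters $m$, $q$ and $b\geq0$ are integration constants, and none of them appears in the action.
\item[(2)] Every member with $b>0$ has a tetrad that is regular at the horizons and at the centre. This holds in vacuum and with the ordinary Maxwell field. In model I it holds to all orders of differentiability, and also for the Born--Infeld source and for the source of \cite{N}, now with arbitrary mass.
\item[(3)] The only other member, $b=0$, is present in every analytic higher-order extension of M\o ller's Lagrangian by a function of the torsion. In this sense (2) cannot be improved.
\item[(4)] The Hamiltonian energy equals the gravitational mass, both for the new solutions and for those of \cite{N}.
\end{itemize}

The mechanism can be read from (\ref{sol}) and (\ref{fsol}). The equation $L=0$ drives the invariant $X$ to the singular point of $\Phi$ as $r\to0$, at a rate that does not involve the source. The source enters the metric multiplied by $G=1/\dot\Phi$, which tends to zero there. The Coulomb energy density still diverges, but it ceases to gravitate.

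The scope of these results should be stated. The field equations hold for $r>0$. At the centre, where the point charge sits, the tetrad is regular but its torsion lies on the boundary of $\mathcal D$. With a Maxwell charge this cannot be avoided: a regular tetrad with torsion inside $\mathcal D$ would make the first term of (\ref{FE}) bounded, while the second is not. The tetrad (\ref{cart}) covers the ingoing region (\ref{EF}), and we have not continued it to the maximal extension of the metric. The classification does not cover time-dependent tetrads, tetrads without reflection symmetry, or horizonless solutions with $v\equiv0$.

We have also not studied perturbations. Like $f(T)$ gravity, the theory lacks local Lorentz invariance and may share its strong-coupling problems \cite{GG}, and the black holes satisfying (\ref{hor}) have an inner horizon. Their stability, and the value of $b$ produced by gravitational collapse, remain open.

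\begin{thebibliography}{99}
\bibitem{N} G.G.L. Nashed, {\it Regular charged solutions in teleparallel theory of gravity}, arXiv:gr-qc/0610058.
\bibitem{Mo} C. M\o ller, Mat. Fys. Medd. Dan. Vid. Selsk. {\bf 39}, no. 13 (1978).
\bibitem{HS} K. Hayashi and T. Shirafuji, Phys. Rev. D {\bf 19} (1979) 3524.
\bibitem{ABG} E. Ay\'on-Beato and A. Garc\'{\i}a, Phys. Lett. B {\bf 464} (1999) 25.
\bibitem{BJS} A. Bokuli\'c, T. Juri\'c and I. Smoli\'c, {\it Conundrum of regular black holes with nonlinear electromagnetic fields}, arXiv:2510.23711.
\bibitem{Br} K.A. Bronnikov, Phys. Rev. D {\bf 63} (2001) 044005.
\bibitem{JRH} E.L.B. Junior, M.E. Rodrigues and M.J.S. Houndjo, {\it Regular black holes in $f(T)$ gravity through a nonlinear electrodynamics source}, arXiv:1503.07857.
\bibitem{BF} C.G. B\"ohmer and F. Fiorini, {\it The regular black hole in four dimensional Born--Infeld gravity}, arXiv:1901.02965.
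\bibitem{DIS} A. DeBenedictis, S. Iliji\'c and M. Sossich, {\it On spherically symmetric vacuum solutions and horizons in covariant $f(T)$ gravity theory}, arXiv:2202.08958.
\bibitem{CLL} A.A. Coley et al., {\it On black holes in teleparallel torsion theories of gravity}, arXiv:2503.13215.
\bibitem{LCH} D.F. L\'opez, A.A. Coley and R.J. van den Hoogen, {\it Horizon singularities in the Schwarzschild geometry of the teleparallel equivalent of general relativity}, arXiv:2606.22121.
\bibitem{BCH} P. Bueno, P.A. Cano and R.A. Hennigar, {\it Regular black holes from pure gravity}, arXiv:2403.04827.
\bibitem{BHMV} P. Bueno, R.A. Hennigar, \'A.J. Murcia and A. Vicente-Cano, {\it Regular geometries from singular matter in quasi-topological gravity}, arXiv:2603.10110.
\bibitem{CCZ} A. Coll\'eaux, S. Chinaglia and S. Zerbini, {\it Nonpolynomial Lagrangian approach to regular black holes}, arXiv:1712.03730.
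\bibitem{BCHM} P. Bueno, P.A. Cano, R.A. Hennigar and \'A.J. Murcia, {\it Regular black hole formation in four-dimensional non-polynomial gravities}, arXiv:2509.19016.
\bibitem{BC} J. Borissova and R. Carballo-Rubio, {\it Regular black holes from pure gravity in four dimensions}, arXiv:2602.16773.
\bibitem{Co} A. Coll\'eaux, {\it Rational regular black holes in non-polynomial gravity}, arXiv:2608.17158.
\bibitem{CCV} R. Carballo-Rubio, C. Coviello and V. Vellucci, {\it Regularizing gravity in the presence of matter fields}, arXiv:2611.27367.
\bibitem{CM} P.A. Cano and \'A. Murcia, {\it Resolution of Reissner--Nordstr\"om singularities by higher-derivative corrections}, arXiv:2006.15149.
\bibitem{BCCH} E. Babichev, C. Charmousis, A. Cisterna and M. Hassaine, {\it Regular black holes via the Kerr--Schild construction in DHOST theories}, arXiv:2004.00597.
\bibitem{Ba} S. Bahamonde, {\it Geometrically regular black holes with hedgehog scalar hair}, arXiv:2604.15758.
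\bibitem{BGM} S. Bahamonde, J. Gigante Valcarcel and M. Magi, {\it Black holes with torsion hair in cubic Holst-type Poincar\'e gauge gravity: from singular to regular geometries}, arXiv:2609.08641.
\bibitem{EF} A. Eichhorn and P.G.S. Fernandes, {\it Regular black holes without mass-inflation instability and gravastars from modified gravity}, arXiv:2508.00686.
\bibitem{FF} R. Ferraro and F. Fiorini, {\it Spherically symmetric static spacetimes in vacuum $f(T)$ gravity}, arXiv:1109.4209.
\bibitem{Ro} H.P. Robertson, Ann. Math. {\bf 33} (1932) 496.
\bibitem{Pa} R.S. Palais, Commun. Math. Phys. {\bf 69} (1979) 19.
\bibitem{BFG} C. Bejarano, R. Ferraro and M.J. Guzm\'an, Eur. Phys. J. C {\bf 75} (2015) 77.
\bibitem{FV} F. Fiorini and N. Vattuone, {\it An analysis of Born--Infeld determinantal gravity in Weitzenb\"ock spacetime}, arXiv:1608.02622.
\bibitem{SNH} T. Shirafuji, G.G.L. Nashed and K. Hayashi, Prog. Theor. Phys. {\bf 95} (1996) 665.
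\bibitem{RT} T. Regge and C. Teitelboim, Ann. Phys. {\bf 88} (1974) 286.
\bibitem{IW} V. Iyer and R.M. Wald, Phys. Rev. D {\bf 50} (1994) 846.
\bibitem{GG} A. Golovnev and M.J. Guzm\'an, {\it Foundational issues in $f(T)$ gravity theory}, arXiv:2012.14408.
\end{thebibliography}

\end{document}
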